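\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\catmod{\mathrm{mod}}
\newcommand\coh{\mathrm{coh}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\vv{\mathbf{v}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\RHom{\mathbf{R}Hom}
\DeclareMathOperator\Kzero{K_0}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Num{Num}
\DeclareMathOperator\rk{rk}

\title{Euler forms of algebras in derived categories of surfaces}
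\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belmans and Raedschelders gave two conditions on the Euler form of an algebra whose derived category embeds into that of a smooth projective surface. We strengthen these to a set of integral conditions, and show that every unimodular form satisfying them embeds into the Grothendieck group of a rational surface. For path algebras the result is a parity rule on triples of vertices, which shows that not every quiver on three vertices can be embedded. We prove that the conditions are sufficient for several classes of quivers, using blow-ups of the plane and of Enriques surfaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic~$0$, and let $A$ be a finite-dimensional $k$-algebra of finite global dimension. Orlov \cite{orlov} constructed a fully faithful exact functor from $\Db(\catmod/A)$ to the derived category of a smooth projective variety. Belmans and Raedschelders asked when there is such an embedding
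\begin{equation}\label{eq:embedding}
\Db(\catmod/A)\hookrightarrow\Db(\coh/S)
\end{equation}
with $S$ a smooth projective surface. Write $\chi$ for the Euler form of $A$, and $\chi^\pm(x,y)=\chi(x,y)\pm\chi(y,x)$. They proved that \eqref{eq:embedding} forces $\rk\chi^-\leq2$, and excludes negative definite subspaces of dimension~$3$ for $\chi^+$ \cite[theorem~1.1]{br}.

Both of these are conditions on a real bilinear form. We find further conditions on the integral form, and prove that nothing more can be obtained by comparing the Euler forms of $A$ and $S$.

\begin{theorem}(see theorems \ref{thm:necessary}, \ref{thm:optimal} below)\label{thm:main}
If an embedding \eqref{eq:embedding} exists, then there are homomorphisms $r,d\colon L\to\ZZ$ on $L=\Kzero(A)$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\chi^-(x,y)=r(x)d(y)-d(x)r(y)$ for all $x,y\in L$;
\item\label{S2} $\chi(x,x)$ is even if and only if $r(x)$ and $d(x)$ are both even;
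\item\label{S3} every $2$-dimensional subspace of $\ker(r)\otimes\QQ$ on which $\chi$ is negative semidefinite contains a primitive $p\in L$ with $\chi(p,-)=\chi(-,p)=r$.
\end{enumerate}
Conversely, if such $r$ and $d$ exist, then $(L,\chi)$ embeds isometrically into $\Kzero(S)$ for a blow-up $S$ of $\PP^2$.
\end{theorem}

This contains \cite[theorem~1.1]{br}. The rank bound follows from \ref{S1}. A negative definite subspace of dimension~$3$ would contain a plane in $\ker(r)\otimes\QQ$, which contradicts \ref{S3} because $\chi(p,p)=r(p)=0$.

For path algebras the conditions become elementary, and in many cases they decide whether \eqref{eq:embedding} exists. Call an acyclic quiver $Q$ \emph{realisable} if \eqref{eq:embedding} exists for $A=kQ$ and some $S$. The \emph{multiplicity} of a pair of vertices is the number of arrows between them.

\begin{theorem}(see proposition \ref{prop:quivers}, corollaries \ref{cor:two}, \ref{cor:nine} and proposition \ref{prop:congruence} below)\label{thm:quivers}
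A realisable quiver $Q$ satisfies $\rk\chi^-\leq2$, and for any three vertices with pairwise multiplicities $a,b,c$,
\begin{equation}\label{eq:parity}
abc\text{ is odd,}\quad\text{or}\quad a+b+c\in2\gcd(a,b,c)\ZZ.
\end{equation}
Conversely, an acyclic quiver satisfying these two conditions is realisable in each of the following cases:
\begin{enumerate}
\item at each non-isolated vertex the greatest common divisor of the multiplicities is a power of~$2$, as happens when all multiplicities are at most~$2$;
\item there are at most nine vertices, and the underlying graph has no triangle.
\end{enumerate}
Moreover, the Euler matrix of any acyclic quiver on at most eight vertices satisfying the two conditions is congruent, modulo any given positive integer, to that of a realisable quiver.
\end{theorem}

Question (Q5) of \cite{br} asks whether all quivers on three vertices are realisable, the two earlier obstructions being empty in that case. By \eqref{eq:parity} the answer is no: the quiver $\bullet\rightrightarrows\bullet\to\bullet$ is not realisable. We do not determine whether the two conditions of theorem~\ref{thm:quivers} suffice for every acyclic quiver, see remark~\ref{rem:open}.

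The closest later work is that of Tevelev and Urz\'ua \cite{tu}. By smoothing chains of Wahl singularities they realise many quivers, with paths of unbounded length, and they determine which quivers on three vertices arise from their construction. Our obstruction applies to all embeddings into all surfaces. Our examples on blown-up Enriques surfaces include quivers that cannot be realised on any rational surface with a reduced anticanonical divisor.

On the numerical side, rank functions and point-like elements for abstract Euler forms are studied in \cite{dtvdb,kuznetsov}, and the pair $(r,d)$ is a map to the Grothendieck lattice of an elliptic curve as in \cite{ht}. The source of \ref{S2} is that the canonical class is characteristic. This fact also plays a role in the study of numerically exceptional collections of maximal length \cite{vial,kuznetsov}.

We collect the tools in section~\ref{sec:prelim}. Theorem~\ref{thm:main} is proved in section~\ref{sec:forms}, and section~\ref{sec:quivers} treats path algebras.

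\section{Preliminaries}\label{sec:prelim}
Surfaces are smooth, projective and connected. The Euler form of $A$ is unimodular, since the indecomposable projective modules and the simple modules give dual bases of $\Kzero(A)$.

For a surface $S$ and $x\in\Kzero(S)$ we write
\[
r(x)=\rk x,\qquad d(x)=-K_S\cdot c_1(x),\qquad s(x)=\chi(\cO_S,x).
\]
In this notation the Riemann--Roch theorem reads
\begin{equation}\label{eq:rr}
\chi(x,y)=r(x)s(y)+s(x)r(y)-\chi(\cO_S)r(x)r(y)-d(x)r(y)-c_1(x)\cdot c_1(y).
\end{equation}

We identify $kQ$-modules with representations of $Q$. Thus for the simple modules $T_i$, the dimension of $\Ext^1(T_i,T_j)$ is the number of arrows $i\to j$. The \emph{Euler matrix} of $Q$ is $(\chi(T_i,T_j))_{i,j}$. Reflection at a sink or a source does not change the derived category \cite{happel}. Our embeddings come from the following standard fact.

\begin{lemma}\label{lem:simples}
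Let $Q$ be an acyclic quiver, and let $E_i$, for $i\in Q_0$, be exceptional objects in the bounded derived category of a smooth projective variety or of a path algebra. Assume that for $i\neq j$ the cohomology of $\RHom(E_i,E_j)$ lies in degree~$1$, and has dimension equal to the number of arrows $i\to j$. Then the $E_i$ generate a triangulated subcategory equivalent to $\Db(\catmod/kQ)$.
\begin{proof}
The subcategory is determined by a strictly unital minimal $A_\infty$-structure on the Ext-algebra of $\bigoplus E_i$, see \cite{keller}. Any product of elements of degree~$1$, higher or not, has degree~$2$ and hence vanishes. So this structure agrees with the one for $\bigoplus T_i$.
\end{proof}
\end{lemma}

A surface with such a collection of objects can be spread out, specialised to $\overline\QQ$, and base changed to $k$. It therefore suffices to realise a quiver over $\mathbb{C}$. There we can use the following special case of a theorem of Bridgeland \cite[theorem~1.2]{bridgeland}. We use that his surface $J_X(1,1)$ is isomorphic to $X$, as both are relatively minimal and they have the same generic fibre.

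\begin{theorem}\label{thm:bridgeland}
A relatively minimal complex elliptic surface $X$ has an autoequivalence $\Phi$ of $\Db(\coh/X)$ such that, for every point $y$ on a smooth fibre $F$, the object $\Phi(\cO_y)$ is a line bundle of degree~$1$ on $F$.
\end{theorem}

A \emph{lattice} is a free abelian group of finite rank with a non-degenerate integral symmetric bilinear form. An element $\kappa$ is \emph{characteristic} if $\kappa\cdot x\equiv x^2\bmod2$ for all $x$. In a unimodular lattice of signature $(n_+,n_-)$ such elements exist, and they satisfy $\kappa^2\equiv n_+-n_-\bmod8$. We need two results of Nikulin \cite[corollaries~1.9.4 and 1.10.2, theorem~1.14.2]{nikulin}.

\begin{theorem}\label{thm:nikulin}\leavevmode
\begin{enumerate}
\item Every non-degenerate finite quadratic form is the discriminant form of an even negative definite lattice.
\item Let $T$ and $T'$ be even indefinite lattices of the same signature and of rank at least~$3$, with cyclic discriminant groups. Then every isometry between their discriminant quadratic forms is induced by an isometry $T\to T'$.
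\end{enumerate}
\end{theorem}

\section{Embedding Euler forms into Grothendieck groups of surfaces}\label{sec:forms}
We first derive the conditions of theorem~\ref{thm:main}, and then show that they are complete on the level of Grothendieck groups.

\subsection{Integral invariants}

\begin{definition}
Let $L$ be a free abelian group of finite rank with a unimodular, not necessarily symmetric, bilinear form $\chi$. A \emph{surface datum} for $(L,\chi)$ is a pair of homomorphisms $r,d\colon L\to\ZZ$ satisfying \ref{S1}, \ref{S2} and \ref{S3}.
\end{definition}

By \ref{S1} the form $\chi$ is symmetric on $\ker r$. Condition \ref{S2} can be written as
\begin{equation}\label{eq:arf}
\chi(x,x)\equiv r(x)+r(x)d(x)+d(x)\bmod2.
\end{equation}

\begin{theorem}\label{thm:necessary}
Given an embedding \eqref{eq:embedding}, the functions $r$ and $d$ on $\Kzero(S)$ restrict to a surface datum for $L=\Kzero(A)$.
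\begin{proof}
The map $L\to\Kzero(S)$ preserves the Euler forms, so \ref{S1} follows from \eqref{eq:rr}. Since $c_1(x)^2\equiv d(x)\bmod2$, the same formula gives
\[
\chi(x,x)\equiv\chi(\cO_S)r(x)+r(x)d(x)+d(x)\bmod2.
\]
If $r$ vanishes on $L$ this is \eqref{eq:arf}. Otherwise some projective $A$-module is sent to an object $E$ of non-zero rank. The unit and the trace
\[
\cO_S\to E^\vee\otimes^{\mathbf{L}}E\to\cO_S
\]
compose to multiplication by $\rk E$. So for $i>0$ the space $\mathrm{H}^i(S,\cO_S)$ is a summand of $\Ext^i(E,E)=0$. Hence $\chi(\cO_S)=1$, and \eqref{eq:arf} holds again.

Let $W$ be a plane as in \ref{S3}. On $W$ we have $c_1(x)^2=-\chi(x,x)\geq0$. By the Hodge index theorem $\Num(S)\otimes\QQ$ contains no positive semidefinite plane. So there is a primitive $p\in L\cap W$ with $c_1(p)$ numerically trivial. Now \eqref{eq:rr} gives $\chi(p,-)=\chi(-,p)=s(p)r$. As $\chi$ is unimodular, $\chi(p,-)$ is a primitive element of $\Hom(L,\ZZ)$. Thus $s(p)=\pm1$, and either $p$ or $-p$ is as required.
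\end{proof}
\end{theorem}

\subsection{Completeness of the invariants}
For the converse we have to produce first Chern classes. This is done by the following lemma.

\begin{lemma}\label{lem:picard}
Let $M$ be a lattice with $n_+\leq1$, and let $d\colon M\to\ZZ$ be a homomorphism with $d(x)\equiv x^2\bmod2$. Then there are a blow-up $S$ of $\PP^2$ and an isometric embedding $c\colon M\to\Pic S$ with $-K_S\cdot c(x)=d(x)$.
\begin{proof}
If $n_+=0$ we add a summand $\langle1\rangle$, with $d=1$ on its generator. So assume $n_+=1$.

Let $b$ be the discriminant bilinear form of $M$. The form $-b$ has a quadratic refinement. To see this, write the discriminant group as a sum of cyclic groups of orders $n_i$, and lift the matrix of $-b$ to a rational symmetric matrix $(b_{ij})$ with all $n_i^2b_{ii}$ even. By theorem~\ref{thm:nikulin}(1) there is a negative definite lattice $M'$ with discriminant bilinear form $-b$. Gluing $M$ and $M'$ along their discriminant groups gives a unimodular lattice $N$ of signature $(1,n)$ in which $M$ is primitive.

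Choose a characteristic $\kappa_0\in N$. The function $x\mapsto\frac12(d(x)-\kappa_0\cdot x)$ is integral on $M$, so it is given by pairing with some $z\in N$. Then $\kappa=\kappa_0+2z$ is characteristic, and $\kappa\cdot x=d(x)$ on $M$. The integer $\delta=\kappa^2+n-9$ is divisible by~$8$. The following operations preserve all these properties, where $e$ generates the summand $\langle-1\rangle$:
\begin{itemize}
\item passing to $(N\oplus E_8(-1),\kappa)$, which raises $\delta$ by $8$;
\item passing to $(N\oplus\langle-1\rangle,\kappa+3e)$, which lowers $\delta$ by $8$;
\item passing to $(N\oplus\langle-1\rangle,\kappa+e)$, which fixes $\delta$ and makes $\kappa$ primitive.
\end{itemize}
We can therefore assume that $\kappa$ is primitive, $n\geq10$ and $\kappa^2=9-n$.

We claim that such a pair $(N,\kappa)$ is determined up to isometry by $n$. The lattice $T=\kappa^\perp$ is even, of signature $(1,n-1)$. Choose $y\in N$ with $y\cdot\kappa=1$, so that $N=T+\ZZ y$ and $y^2$ is odd. The discriminant group of $T$ is cyclic of order $n-9$. It is generated by $t=y-\kappa/\kappa^2$, and $t^2\equiv1-1/\kappa^2\bmod2\ZZ$. Given a second pair $(N',\kappa')$, theorem~\ref{thm:nikulin}(2) provides an isometry $T\to T'$ sending $t$ to $t'$ modulo $T'$. Its extension by $\kappa\mapsto\kappa'$ sends $y$ into $y'+T'$, and hence $N$ onto $N'$. This proves the claim.

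It follows that $(N,\kappa)\cong(\Pic S,-K_S)$, where $S$ is the blow-up of $\PP^2$ in $n$ points.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:optimal}
If $(r,d)$ is a surface datum for $(L,\chi)$, then there are a blow-up $S$ of $\PP^2$ and an embedding $L\to\Kzero(S)$ which preserves $\chi$, $r$ and $d$.
\begin{proof}
For a homomorphism $s\colon L\to\ZZ$ put
\[
\beta(x,y)=r(x)s(y)+s(x)r(y)-r(x)r(y)-d(x)r(y)-\chi(x,y).
\]
This form is symmetric by \ref{S1}, and $\beta(x,x)\equiv d(x)\bmod2$ by \eqref{eq:arf}. We will choose $s$ such that $\beta$ has at most one positive eigenvalue and $d$ vanishes on the radical of $\beta$.

If $r=0$ then $\beta=-\chi$ is non-degenerate. By \ref{S3} it has at most one positive eigenvalue, so any $s$ will do.

If $r\neq0$, write $L=H\oplus\ZZ u$ with $H=\ker r$ and $r(u)>0$. The restriction $\beta|_H=-\chi|_H$ has at most one positive eigenvalue by \ref{S3}. Its radical has rank at most one, because $\chi$ is non-degenerate and $H$ has corank one. For $z\in H$ we have
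\begin{equation}\label{eq:mixed}
\beta(z,u)=(s(z)-d(z))r(u)-\chi(z,u).
\end{equation}
This does not involve $s(u)$, whereas $\beta(u,u)\to-\infty$ as $s(u)\to-\infty$. There are three cases.
\begin{enumerate}
\item The form $\beta|_H$ is non-degenerate. For $s(u)\ll0$ the line orthogonal to $H$ is negative. Then $\beta$ is non-degenerate with at most one positive eigenvalue.
\item The form $\beta|_H$ is negative semidefinite with radical $\ZZ z\neq0$. By \eqref{eq:mixed} we can choose $s$ with $\beta(z,u)\neq0$. Then $z$ and $u$ span a plane of signature $(1,1)$. Its orthogonal is a complement to $\QQ z$ in $H\otimes\QQ$, so it is negative definite.
\item The form $\beta|_H$ is degenerate and has a positive eigenvalue. Apply \ref{S3} to the plane spanned by the radical and a positive vector. The resulting element $p$ is isotropic, so it generates the radical. From $0=\chi^-(p,u)=-d(p)r(u)$ we get $d(p)=0$. Choose $s$ with $s(p)=1$. By \eqref{eq:mixed}, $p$ then lies in the radical of $\beta$ on all of $L$, and the argument of case (1) applies to $L/\ZZ p$.
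\end{enumerate}

Now apply lemma~\ref{lem:picard} to the quotient of $(L,\beta)$ by its radical. We obtain $c\colon L\to\Pic S$ with $c(x)\cdot c(y)=\beta(x,y)$ and $-K_S\cdot c(x)=d(x)$. Since $S$ is rational, $(r,c_1,s)$ identifies $\Kzero(S)$ with $\ZZ\oplus\Pic S\oplus\ZZ$. The map $x\mapsto(r(x),c(x),s(x))$ preserves $\chi$ by \eqref{eq:rr}, and it is injective because $\chi$ is non-degenerate.
\end{proof}
\end{theorem}

For arbitrary algebras no condition on the Euler form can characterise the existence of \eqref{eq:embedding} itself, as the next example shows.

\begin{example}
Let $B$ be the Beilinson algebra of $\PP^5$, with Cartan matrix $C$. Let $A$ be its dual extension in the sense of Xi \cite{xi}. This is a quasi-hereditary algebra with underlying space $B\otimes_{k^6}B^{\mathrm{op}}$, and there are algebra maps $B\to A\to B$ composing to the identity. Its Cartan matrix is the product of $C$ and its transpose, so its Euler form is isometric to that of $k^6$. The algebra $k^6$ admits an embedding \eqref{eq:embedding}, using six disjoint $(-1)$-curves.

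An embedding \eqref{eq:embedding} for $A$ would be admissible. Its adjoint, followed by extension of scalars, would give an essentially surjective exact functor
\[
\Db(\coh/S)\to\Db(\catmod/B)\cong\Db(\coh/\PP^5).
\]
This is impossible, since the source has Rouquier dimension at most~$4$ and the target has Rouquier dimension~$5$ \cite{rouquier}.
\end{example}

\section{Embedding path algebras}\label{sec:quivers}
For $v,w\in\ZZ^2$ write $[v,w]=\det(v,w)$. To a finite family $\vv=(v_i)$ of non-zero vectors in $\ZZ^2$ we attach the quiver $Q(\vv)$ with $\max(0,[v_i,v_j])$ arrows $i\to j$. Thus $\chi^-(T_i,T_j)=-[v_i,v_j]$.

Let $\Pi$ be the set of non-zero $(x,y)\in\ZZ^2$ with $x,y\geq0$, and let $\mu(x,y)=y/x\in[0,\infty]$ be the slope. For families in $\Pi$ all arrows increase the slope, so the quiver is acyclic.

\begin{lemma}\label{lem:normal}
Let $Q(\vv)$ be acyclic. After changing some signs and applying an element of $\mathrm{SL}_2(\ZZ)$, all $v_i=(x_i,y_i)$ satisfy $x_i>0$ and $y_i\geq0$. The original quiver is recovered by reflecting at some of the vertices of slope~$0$.
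\begin{proof}
Move the vector of a source to the positive $x$-axis. Then all $y_i\geq0$. The vertices on the negative $x$-axis are sinks, and changing the signs of their vectors reflects the quiver at them. Finally apply $(x,y)\mapsto(x+ty,y)$ with $t\gg0$.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:quivers}
For an acyclic quiver $Q$ the following are equivalent, and they hold if $Q$ is realisable:
\begin{enumerate}
\item the Euler form of $kQ$ admits a surface datum;
\item $Q=Q(\vv)$ for a family $\vv$ in $\ZZ^2\setminus2\ZZ^2$;
\item $\rk\chi^-\leq2$, and \eqref{eq:parity} holds for every triple of vertices.
\end{enumerate}
\begin{proof}
A realisable quiver satisfies (1) by theorem~\ref{thm:necessary}. For (1)$\Rightarrow$(2) take $v_i=(r(T_i),-d(T_i))$, and use \ref{S1}, \ref{S2} and $\chi(T_i,T_i)=1$.

For (2)$\Rightarrow$(1) we may assume that $\vv$ is as in lemma~\ref{lem:normal}, with slopes $\mu_1\leq\dots\leq\mu_n$. Put $r(T_i)=x_i$ and $d(T_i)=-y_i$, so that \ref{S1} holds. The two sides of \eqref{eq:arf} are quadratic forms modulo~$2$ with the same polarisation, and they agree on the $T_i$. This gives \ref{S2}. For $\xi=\sum\xi_i[T_i]$ with $\sum x_i\xi_i=0$ we have
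\begin{equation}\label{eq:positive}
\begin{aligned}
\chi(\xi,\xi)&=\sum_i\xi_i^2-\sum_{i<j}(\mu_j-\mu_i)x_i\xi_ix_j\xi_j\\
&=\sum_i\xi_i^2+\sum_{l=1}^{n-1}(\mu_{l+1}-\mu_l)\Big(\sum_{i\leq l}x_i\xi_i\Big)^2.
\end{aligned}
\end{equation}
So $\chi$ is positive definite on $\ker r$, and \ref{S3} is vacuous.

For (2)$\Rightarrow$(3) the rank bound is clear. Condition \eqref{eq:parity} is insensitive to signs, so let $a=[v_1,v_2]$, $b=[v_2,v_3]$ and $c=[v_3,v_1]$. Suppose that $g=\gcd(a,b,c)$ is non-zero and $(a+b+c)/g$ is odd. Divide the relation $bv_1+cv_2+av_3=0$ by $g$ and reduce modulo~$2$. As no $v_i$ reduces to zero, the result must be $v_1+v_2+v_3\equiv0$. So the $v_i$ represent the three distinct non-zero classes modulo~$2$, and $abc$ is odd.

For (3)$\Rightarrow$(2), if $\chi^-=0$ take all $v_i=(1,0)$. Otherwise identify the quotient of $\Kzero(kQ)$ by the radical of $\chi^-$ with $\ZZ^2$. The images $w_i$ of the $T_i$ generate $\ZZ^2$, and $\chi^-(T_i,T_j)=-g[w_i,w_j]$ for an integer $g\neq0$. Choose $j,l$ with $[w_j,w_l]$ odd. If some $w_i$ were in $2\ZZ^2$, the triple $i,j,l$ would violate \eqref{eq:parity}. If $g$ is even, then three $w_i$ that are pairwise distinct modulo~$2$ would violate \eqref{eq:parity} too. In that case we can therefore choose the identification such that all $w_i$ have odd first coordinate. For either parity of $g$, multiplying the second coordinates of the $w_i$ by $g$ gives the required family.
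\end{proof}
\end{proposition}

\begin{remark}
Parity is not used in \eqref{eq:positive}. So for every acyclic quiver with $\rk\chi^-\leq2$ the form $\chi^+$ is positive definite on a hyperplane, and the signature obstruction of \cite{br} adds nothing for path algebras. In particular, the $5\times5$ matrix separating the two obstructions in \cite[\S4]{br} is not the Euler form of a quiver without relations.
\end{remark}

We turn to constructions. Write $\vv'\preceq\vv$ if $\Db(\catmod/kQ(\vv'))$ embeds into $\Db(\catmod/kQ(\vv))$. The basic step is a mutation of simple modules.

\begin{lemma}\label{lem:move}
Let $\vv$ be a family in $\Pi$ with a member $u=v_0$. Let $I$ be a set of indices whose slopes are all smaller, or all greater, than $\mu(u)$. Assume that $\mu(v_j)$ does not lie strictly between $\mu(v_i)$ and $\mu(u)$ for any $i\in I$ and $j\notin I$. Define $\vv'$ by deleting $v_0$ and replacing $v_i$ by $v_i+|[v_i,u]|\,u$ for each $i\in I$. Then $\vv'\preceq\vv$.
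\begin{proof}
Exchanging the two coordinates replaces the quivers by their opposites. So by duality we may assume that $a_i=[v_i,u]>0$ for $i\in I$. For $i\in I$ let
\[
0\to T_0^{\oplus a_i}\to M_i\to T_i\to0
\]
be the universal extension, and for the other $j\neq0$ let $M_j=T_j$. Each $M_i$ has simple top $T_i$, which occurs once in $M_i$ and does not occur in any other $M_j$. Hence $\dim\Hom(M_i,M_j)=\delta_{ij}$, and therefore
\[
\dim\Ext^1(M_i,M_j)-\dim\Ext^1(M_j,M_i)=-\chi^-(M_i,M_j)=[v_i',v_j'].
\]
Since $\vv'$ lies in $\Pi$, by lemma~\ref{lem:simples} it remains to show that for all $i,j$, possibly equal, one of these two Ext-groups vanishes.

This is clear if $i,j\notin I$. If $i,j\in I$ and $\mu(v_i)\leq\mu(v_j)$, then $\chi(M_j,M_i)=\delta_{ij}+a_ia_j-a_ja_i=\delta_{ij}$, so $\Ext^1(M_j,M_i)=0$. Finally let $i\in I$ and $j\notin I$. If $\mu(v_j)\leq\mu(v_i)$, there is no arrow from $i$ or $0$ to $j$, so $\Ext^1(M_i,M_j)=0$. Otherwise $\mu(v_j)\geq\mu(u)$. Then there is no arrow from $j$ to $i$ or $0$, so $\Ext^1(M_j,M_i)=0$.
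\end{proof}
\end{lemma}

In what follows $v^N$ stands for $N$ copies of the vector $v$.

\begin{lemma}\label{lem:farey}
Let $\mathbf{z}$ be a family in $\Pi$ of slope~$0$, possibly empty, and let $\mathbf{w}$ be a family of primitive vectors in $\Pi$ of slope at least~$1$. Then for some $N$,
\[
(\mathbf{z},\mathbf{w})\preceq(\mathbf{z},(1,0),(0,1)^N).
\]
\begin{proof}
Define the height of $\alpha(1,1)+\beta(0,1)$ to be $\alpha+\beta$. Let $w$ be a member of $\mathbf{w}$ of maximal height, and suppose that this height is at least~$2$. Write $w=w'+u$ as the sum of its Farey parents. These are primitive vectors in $\Pi$ of slope at least~$1$ with $[w',u]=1$.

A vector of slope strictly between $\mu(w')$ and $\mu(u)$ is a combination of $w'$ and $u$ with positive integer coefficients. By maximality, the only such members of $\mathbf{w}$ are the copies of $w$. Form $\mathbf{w}'$ by replacing all of these by $w'$ and adding one copy of $u$. Then $(\mathbf{z},\mathbf{w})\preceq(\mathbf{z},\mathbf{w}')$ by lemma~\ref{lem:move}.

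As $w'$ and $u$ have smaller height than $w$, finitely many such steps lead to a family $(\mathbf{z},(1,1)^{N'},(0,1)^{N''})$. This family is obtained from $(\mathbf{z},(1,0),(0,1)^{N'+N''})$ by lemma~\ref{lem:move}, with $u=(1,0)$.
\end{proof}
\end{lemma}

We can now classify the quivers that are realisable on a large class of rational surfaces, including all toric and del Pezzo surfaces. Determinants of primitive vectors also compute the Hom-spaces in the construction of Tevelev and Urz\'ua \cite{tu}, and we claim no priority for the realisability of the quivers in (2) below. For del Pezzo surfaces the restriction argument goes back to Kuleshov and Orlov \cite{ko}, see also \cite[lemma~4.1]{bousseau}.

\begin{theorem}\label{thm:anticanonical}
For an acyclic quiver $Q$ the following are equivalent:
\begin{enumerate}
\item $Q$ is realisable on a rational surface with a reduced anticanonical divisor;
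\item $Q=Q(\vv)$ for a family $\vv$ of primitive vectors;
\item $\Db(\catmod/kQ)$ embeds into $\Db(\catmod/k\mathsf{S}_N)$ for some $N$, where $\mathsf{S}_N=Q((1,0),(0,1)^N)$ is the star with $N$ simple arrows.
\end{enumerate}
\begin{proof}
For (2)$\Rightarrow$(3) apply lemma~\ref{lem:normal}, then the map $(x,y)\mapsto(x,x+y)$, and then lemma~\ref{lem:farey}.

For (3)$\Rightarrow$(1) blow up $N$ distinct points on a smooth plane cubic, with exceptional curves $e_j$. The objects $\cO$ and $\cO_{e_j}[-1]$ realise $\mathsf{S}_N$, as in \cite[\S4]{br}.

For (1)$\Rightarrow$(2) let $C\in|-K_S|$ be reduced. By the proof of proposition~\ref{prop:quivers} it suffices to show that $r(E)$ and $d(E)$ are coprime for every exceptional object $E$. They are not both zero by \ref{S2}. Consider the sequence
\[
0\to\omega_S\to\cO_S\to\cO_C\to0.
\]
It shows that $C$ is connected of arithmetic genus one. With Serre duality it also shows that the derived restriction $G=E|_C$ satisfies $\RHom_C(G,G)\cong k\oplus k[-1]$. The perfect complex $G$ has rank $r(E)$ and Euler characteristic $\chi^-(\cO_S,E)=d(E)$.

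Being a reduced local complete intersection curve, $C$ has a projective smoothing over $k[[t]]$ \cite[\S29]{hartshorne}. Since $\Ext^2_C(G,G)=0$, the complex $G$ extends to a perfect complex on this smoothing \cite[\S3]{lieblich}. On the geometric generic fibre, which is a smooth curve of genus one, we obtain an object of rank $r(E)$ and degree $d(E)$. By semicontinuity it has only scalar endomorphisms. It is therefore a shift of a sheaf with only scalar endomorphisms, and such a sheaf has coprime rank and degree \cite{atiyah}.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:two}
Let $Q$ be an acyclic quiver such that at each non-isolated vertex the greatest common divisor of the multiplicities is a power of~$2$. Then $Q$ is realisable if and only if it satisfies the conditions of proposition~\ref{prop:quivers}.
\begin{proof}
Let $Q=Q(\vv)$ with all $v_i\notin2\ZZ^2$. If some vertex is isolated, then all vectors are parallel, and we may take $v_i=(1,0)$ for all $i$. Otherwise a prime dividing $v_i$ would be odd and would divide all multiplicities at $i$. So the $v_i$ are primitive, and theorem~\ref{thm:anticanonical} applies.
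\end{proof}
\end{corollary}

\begin{example}
Two vertices of $Q(\vv)$ are adjacent exactly when their vectors are not parallel, so the underlying graph is complete multipartite. Among the Dynkin and Euclidean graphs this leaves
\[
\mathsf{A}_1,\ \mathsf{A}_2,\ \mathsf{A}_3,\ \mathsf{D}_4,\ \tilde{\mathsf{A}}_1,\ \tilde{\mathsf{A}}_2,\ \tilde{\mathsf{A}}_3,\ \tilde{\mathsf{D}}_4.
\]
For $\tilde{\mathsf{A}}_3$ the rank bound requires two arrows in each direction around the cycle. With this proviso all acyclic orientations are realisable. Indeed, up to reflection they are stars, or they come from one of the families $((1,0),(1,2))$, $((1,0),(1,1),(0,1))$ and $((1,0)^2,(0,1)^2)$. The cases $\tilde{\mathsf{A}}_3$ and $\tilde{\mathsf{D}}_4$ should be added to the list in \cite[proposition~4.2(1)]{br}.
\end{example}

To realise imprimitive vectors we use Enriques surfaces. Orthogonal line bundles on these go back to Zube \cite{zube}. We need to prescribe their degrees on the fibres of an elliptic fibration.

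\begin{lemma}\label{lem:enriques-lattice}
For all integers $b_1,\dots,b_9$ the lattice $\Lambda=U\oplus E_8(-1)$ contains a primitive isotropic vector $f$ and vectors $\ell_1,\dots,\ell_9$ such that $\ell_i\cdot f=b_i$ and $(\ell_i-\ell_j)^2=-2$ for $i\neq j$.
\begin{proof}
It suffices to achieve $\ell_i\cdot f=b_i-b_9$. Indeed, $f$ is primitive and $\Lambda$ is unimodular, so we can then add a suitable common vector to the $\ell_i$. Put $\sigma=\sum b_i$ and $\tau=\sum b_i^2$.

Suppose that $3\mid\sigma$. Realise $E_8$ as the orthogonal projection of $\{x\in\ZZ^9:3\mid\sum x_i\}$ to the hyperplane $\sum x_i=0$, and let $y\in E_8$ be the projection of $(b_1,\dots,b_9)$. Let $u,u'$ be the standard isotropic basis of $U$, and let $\epsilon_i$ be the standard basis of $\ZZ^9$. Then $f=u+\frac12|y|^2u'-y$ and $\ell_i=\epsilon_i-\epsilon_9$ are as required.

Otherwise write $\sigma+\varepsilon=3j$ with $\varepsilon=\pm1$. Since $\tau\equiv\sigma\equiv j+1\bmod2$, the number $t=\frac12\varepsilon(\tau+1-j^2)$ is an integer. Realise $\Lambda$ as the orthogonal of $3h-\sum e_i$ in the lattice with orthogonal basis $h,e_1,\dots,e_{10}$, where $h^2=1$ and $e_i^2=-1$. Put
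\[
f=(3t+j)h-\sum_{i=1}^9(b_i+t)e_i-\varepsilon e_{10},\qquad\ell_i=e_i-e_9.
\]
Then $f$ is a primitive vector of $\Lambda$, with $f^2=2t\varepsilon+j^2-\tau-1=0$ and $\ell_i\cdot f=b_i-b_9$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:enriques}
Let $n\leq9$, let $m_1,\dots,m_n$ be positive odd integers, and let $t_1,\dots,t_n,N$ be non-negative integers. Then the quiver of the family
\[
(m_1(1,t_1),\dots,m_n(1,t_n),(0,1)^N)
\]
is realisable on a blow-up of an Enriques surface.
\begin{proof}
We may work over $\mathbb{C}$. Assume first that all $t_i=0$. We refer to \cite[chapter~VIII]{bhpv} for the facts on Enriques surfaces used below.

Let $X$ be an Enriques surface without smooth rational curves. Then $\Num X\cong\Lambda$, and every effective divisor has non-negative square. If $D^2=-2$, then $\chi(\cO_X(D))=0$ and neither $D$ nor $K_X-D$ is effective. So $\cO_X(D)$ has no cohomology.

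Apply lemma~\ref{lem:enriques-lattice} with $b_i=(m_i+1)/2$ for $i\leq n$. After changing the signs of $f$ and of all $\ell_i$ if necessary, $f$ lies in the closure of the positive cone, and hence is nef. So $2f$ is the class of a fibre of an elliptic fibration on $X$. Let $\mathcal{L}_i$ be a line bundle of class $\ell_i$. By the previous paragraph the $\mathcal{L}_i$ are exceptional and mutually orthogonal. The same then holds for $V_i=\Phi^{-1}(\mathcal{L}_i)$, with $\Phi$ as in theorem~\ref{thm:bridgeland}.

For $y$ on a smooth fibre $F$, the line bundle $\Phi(\cO_y)\otimes\mathcal{L}_i^{-1}$ on $F$ has degree $1-2b_i=-m_i$. Therefore
\[
\RHom(V_i,\cO_y)\cong\RHom(\mathcal{L}_i,\Phi(\cO_y))\cong\mathbb{C}^{m_i}[-1].
\]
Let $\pi\colon S\to X$ be the blow-up of $N$ distinct points on smooth fibres, with exceptional curves $e_j$. The sheaves $\cO_{e_j}$ are exceptional and mutually orthogonal. The blow-up formula and adjunction give
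\[
\RHom(\cO_{e_j},\mathbf{L}\pi^*V_i)=0,\qquad\RHom(\mathbf{L}\pi^*V_i,\cO_{e_j})\cong\mathbb{C}^{m_i}[-1].
\]
We conclude by lemma~\ref{lem:simples}.

For general $t_i$, start from the family just realised, with $N+\max t_i$ copies of $(0,1)$. For $t=1,\dots,\max t_i$ in turn, apply lemma~\ref{lem:move} with $u=(0,1)$ and $I=\{i:t_i\geq t\}$. The hypothesis holds because at that stage the vectors indexed by $I$ have slope $t-1$, which is the largest finite slope in the family.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:nine}
An acyclic quiver on at most nine vertices whose underlying graph has no triangle is realisable if and only if it satisfies the conditions of proposition~\ref{prop:quivers}.
\begin{proof}
Let $Q=Q(\vv)$ with all $v_i\notin2\ZZ^2$. We may assume that $\vv$ is as in lemma~\ref{lem:normal}. Three distinct slopes would give a triangle. So the $v_i$ are odd multiples of two primitive vectors $w$ and $w'$, with $g=[w,w']\geq0$. Replacing $w$ by $(1,0)$ and $w'$ by $(1,g)$ does not change the quiver, and theorem~\ref{thm:enriques} applies.
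\end{proof}
\end{corollary}

The same construction shows that for small quivers there are no further congruence obstructions.

\begin{proposition}\label{prop:congruence}
Let $Q$ be an acyclic quiver on $n\leq8$ vertices satisfying the conditions of proposition~\ref{prop:quivers}, and let $q\geq1$. Then there is a realisable quiver whose Euler matrix is congruent to that of $Q$ modulo $q$.
\begin{proof}
Take a family $\vv$ for $Q$ as in proposition~\ref{prop:quivers}(2), and normalise it by lemma~\ref{lem:normal}. Number it by weakly increasing slope, starting with the vertices at which one reflects to recover $Q$. It suffices to find a family $\vv'\equiv\vv\bmod q$ in $\Pi$, with weakly increasing slopes, whose quiver is realisable. Indeed, we can then reflect both quivers successively at those initial vertices, and this preserves the congruence.

Write $v_i=m_iw_i$ with $m_i$ positive and odd, and $w_i$ primitive. Choose $g_1,\dots,g_n\in\mathrm{SL}_2(\ZZ/q)$ such that $g_1\cdots g_i$ sends $(1,0)$ to $w_i$ for every $i$. Put $\theta_u(v)=v+[v,u]u$. The finite group $\mathrm{SL}_2(\ZZ/q)$ is generated as a monoid by $\theta_{(1,0)}$ and $\theta_{(0,1)}$. Write each $g_j$ as a word in these. Starting from the vectors $(m_i,0)$, apply the word for $g_j$ to all vectors of index $i\geq j$, for $j=n,\dots,1$ in turn. Modulo $q$ the result is $\vv$.

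The primitive vectors $(1,tq)$ and $(q,1+tq)$ have unbounded slope. So we can lift the successive letters in this process to maps $\theta_{u_1},\dots,\theta_{u_l}$, where the $u_j\in\Pi$ are primitive and $1\leq\mu(u_1)<\dots<\mu(u_l)$. The quiver of
\[
((m_1,0),\dots,(m_n,0),u_1,\dots,u_l)
\]
is realisable by lemma~\ref{lem:farey} and theorem~\ref{thm:enriques}, because $n+1\leq9$.

The map $\theta_u$ preserves determinants, and $\mu(v)<\mu(\theta_uv)<\mu(u)$ whenever $\mu(v)<\mu(u)$. So throughout the process the first $n$ vectors have weakly increasing slopes, all smaller than the slopes of the unused $u_j$. Every step is therefore an instance of lemma~\ref{lem:move}, and the final family is the required $\vv'$.
\end{proof}
\end{proposition}

We finish with the quivers $Q_{a,b,c}$ of \cite{br}, which have $a$ arrows $1\to2$, $b$ arrows $2\to3$ and $c$ arrows $1\to3$.

\begin{corollary}\label{cor:three}
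If $Q_{a,b,c}$ is realisable, then \eqref{eq:parity} holds. The converse is true if $abc=0$, and also if $\gcd(a,b)=\gcd(b,c)=\gcd(a,c)$.
\begin{proof}
The rank bound is automatic on three vertices. By proposition~\ref{prop:quivers} and corollary~\ref{cor:nine}, only the last case with $abc\neq0$ remains. Take $w_1,w_2,w_3$ and $g$ as in the proof of (3)$\Rightarrow$(2) in proposition~\ref{prop:quivers}, so that $|g|=\gcd(a,b,c)$. The determinants $[w_i,w_j]$ are pairwise coprime, so the $w_i$ are primitive.

For each prime $p\mid g$ some line in $\mathbb{F}_p^2$ contains none of the $w_i$. For $p=2$ this was shown in that proof, and for odd $p$ there are at least four lines. As $\mathrm{SL}_2(\ZZ)\to\mathrm{SL}_2(\ZZ/g)$ is surjective, we may assume that the first coordinates of the $w_i$ are prime to $g$. Multiplying the second coordinates by $g$ now gives primitive vectors, and theorem~\ref{thm:anticanonical} applies.
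\end{proof}
\end{corollary}

\begin{example}
The quivers $Q_{1,0,0}=\mathsf{A}_2\sqcup\mathsf{A}_1$ and $Q_{2,2,2}$ are not realisable. The quiver $Q_{a,1,0}$ is realisable if and only if $a$ is odd. Any family of vectors for it satisfies $v_1=-av_3$. So for odd $a\geq3$ it is realisable on a blow-up of an Enriques surface, but on no rational surface with a reduced anticanonical divisor.
\end{example}

\begin{remark}\label{rem:open}
It remains open whether the conditions of proposition~\ref{prop:quivers} imply realisability in general, even for three vertices. By theorem~\ref{thm:optimal}, a counterexample could not be detected by comparing Euler forms. A test case is a star with many leaves, in which one edge has multiplicity~$3$ and all others have multiplicity~$1$.
\end{remark}

\end{document}
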